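\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tw}{\mathbf{tw}}
\newcommand{\pw}{\mathbf{pw}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of Low Polynomial Exclusion\\ for Four Planar Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Raymond and Thilikos bounded the treewidth of a graph that excludes,
as a minor, one of four planar patterns of order $k$: the wheel ($O(k)$), the
double wheel ($O(k^2\log^2 k)$), a graph of pathwidth at most $2$ ($O(k^2)$),
or the yurt graph ($O(k^4)$). We derive all four results from one short
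induction, using only the theorems of Menger and of Erd\H{o}s and Szekeres.
Our explicit bounds are at least as good as theirs, and the bound for the
double wheel drops to $O(k^2)$.
\end{abstract}

\section{Introduction}

Treewidth measures how well a graph can be cut along small separators into
pieces arranged as a tree. A \emph{tree decomposition} of a graph $G$ assigns a
subset of $V(G)$, called a \emph{bag}, to each node of a tree, so that
\begin{itemize}
\item[(i)] the two ends of each edge of $G$ lie in a common bag, and
\item[(ii)] the nodes whose bags contain any given vertex form a nonempty
subtree.
\end{itemize}
The \emph{treewidth} $\tw(G)$ is the least $w$ for which $G$ has a tree
decomposition with all bags of size at most $w+1$. Allowing only paths as trees
gives the \emph{pathwidth} $\pw(G)$.

\paragraph{Excluding a planar graph.}
Robertson and Seymour~\cite{RS} proved that, for each planar graph $H$, large
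enough treewidth forces $H$ as a minor. By a theorem of Chekuri and
Chuzhoy~\cite{CC}, treewidth polynomial in $|V(H)|$ suffices. The exponent has
since been lowered~\cite{CT,Haj}, but the proofs are long and the degree is
still high.

For particular graphs $H$ one can do much better. Birmel\'e, Bondy, and
Reed~\cite{BBR} gave a quadratic bound for prisms, and Leaf and
Seymour~\cite{LS} gave a linear one for apex-forests. Raymond and
Thilikos~\cite{RT} treated the four patterns considered here. Their proofs
start from a theorem of~\cite{LS} that provides a highly linked separation with
a prescribed forest on one side. They apply it to paths, combs, and complete
binary trees.

The wheel has been revisited twice. Gollin, Hendrey, Oum, and Reed~\cite{GHOR}
showed that treewidth $2k+O(\sqrt{k})$ forces the wheel of order $k$, using
brambles, the two paths theorem, and grid minors of planar graphs. Liu and
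Yoo~\cite{LY} reached $\max\{\frac32k-3,\,k\}$ by an induction that analyzes
how a cycle can be extended. For the other three patterns we know of no proof
simpler than that of~\cite{RT}.

\paragraph{Our results.}
We give a self-contained proof of the four theorems of~\cite{RT}. It rests on
three observations.
\begin{itemize}
\item The only forests needed are \emph{spiders}. Contracting an edge of a
spider gives one of its own subtrees, so the general theorem of~\cite{LS} can
be replaced by a direct induction (Lemma~\ref{l:main}).
\item This induction yields a tree matched to two parts of the spider. When the
spider is a path, a wheel can be read off at once.
\item For the double wheel, three legs of a spider do the job of the binary
tree in~\cite{RT}. This removes the logarithmic factors.
\end{itemize}

Several ingredients come from earlier work. The induction in
Lemma~\ref{l:main} adapts the construction of meshes by Diestel, Jensen,
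Gorbunov, and Thomassen~\cite{DJGT}. A related induction, on cycles, appears
in~\cite{LY}. Up to the constant, the statement of Lemma~\ref{l:main} also
follows from~\cite{LS}. The alternative between a long path and many leaves in
Lemma~\ref{l:fan}, and the use of the Erd\H{o}s--Szekeres theorem, are taken
from~\cite{RT}. Lemma~\ref{l:pw} is a variant of an embedding found
in~\cite{Pro,RT}, which we prove with the vertex orderings of~\cite{Kin}.

\section{Definitions}

Graphs are finite and simple. A set $D\subseteq V(G)$ is \emph{connected} if it
is nonempty and $G[D]$ is connected. We write $N(D)$ for the set of vertices
outside $D$ that have a neighbor in $D$.

\begin{definition}[model, minor]
A \emph{model} of $H$ in $G$ is a family of disjoint connected subsets of
$V(G)$, one \emph{branch set} for each vertex of $H$, such that $G$ has an edge
between the branch sets of any two adjacent vertices. If such a model exists,
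$H$ is a \emph{minor} of $G$.
\end{definition}

\begin{definition}[spider]
A \emph{spider} is a tree formed by a vertex, its \emph{center}, and some
disjoint paths, its \emph{legs}, each having one end adjacent to the center.
\end{definition}

Paths are spiders, and so are the subtrees of a spider. Contracting an edge of
a spider just shortens one leg. Hence, for every spider $F$,
\begin{equation}\label{e:spider}
\text{any contraction of a subtree of $F$ is isomorphic to a subtree of $F$.}
\end{equation}

\begin{definition}[matched into]
Let $T$ be a subgraph of some graph, and let $X$ be a vertex set or subgraph
disjoint from $T$. We say that $T$ is \emph{matched into} $X$ if each vertex of
$T$ is assigned a neighbor in $X$, its \emph{partner}, and these partners are
distinct.
\end{definition}

\section{Results}

The patterns are defined in Sections~\ref{s:wheel}--\ref{s:yurt}, where the
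following theorems are proved.

\begin{theorem}\label{t:wheel}
For $k\geq3$, every graph of treewidth at least $3k-1$ has the wheel of order
$k$ as a minor.
\end{theorem}

\begin{theorem}\label{t:dwheel}
For $k\geq3$, every graph of treewidth at least $72k^2+9$ has the double wheel
of order $k$ as a minor.
\end{theorem}

\begin{theorem}\label{t:pw}
For $k\geq3$, every graph of treewidth at least $3(k-2)(k-3)+2$ has every
$k$-vertex graph of pathwidth at most $2$ as a minor.
\end{theorem}

\begin{theorem}\label{t:yurt}
For $k\geq1$, every graph of treewidth at least $3(k-1)^4+2$ has the yurt graph
of order $k$ as a minor.
\end{theorem}

The corresponding thresholds in~\cite{RT} are, in order,
\[
36k-2,\quad 12(8k\log_2(8k)+2)^2-4,\quad 3k(k-4)+8,\quad 6((k-1)^2+1)^2-1.
\]
Ours are never larger, except that the third expression is negative for
$k\leq3$ and so can only be meant for $k\geq4$. The variant $3(k-2)^2-1$, also
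stated in~\cite{RT}, is covered by Theorem~\ref{t:pw} for all $k\geq3$.

\section{Preliminaries}

For disjoint vertex sets $X$ and $Y$, an \emph{$X$--$Y$ path} has one end in
$X$, the other in $Y$, and no internal vertex in $X\cup Y$. We use two
classical facts.

\begin{proposition}[Menger, see~\cite{Die}]\label{p:menger}
For any disjoint vertex sets $X,Y$ of a graph, there are a family $\mathcal P$
of disjoint $X$--$Y$ paths and a set $K$, consisting of exactly one vertex from
each path of $\mathcal P$, such that $K$ meets every $X$--$Y$ path.
\end{proposition}

\begin{proposition}[Erd\H{o}s and Szekeres~\cite{ES}]\label{p:es}
For positive integers $a$ and $b$, among more than $(a-1)(b-1)$ distinct
numbers listed in any order, some $a$ appear in increasing order or some $b$
appear in decreasing order.
\end{proposition}

The next lemma is the only place where treewidth is used.

\begin{lemma}\label{l:main}
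Let $F$ be a spider on $n$ vertices, and let $X,Y\subseteq V(F)$ be disjoint
sets of size $m\geq1$. Every graph $G$ with $\tw(G)\geq n+m-1$ has a minor
consisting of $F$ and a disjoint $m$-vertex tree $T$ that is matched into $X$
and into $Y$.
\end{lemma}

\begin{proof}
Suppose that $G$ has no such minor. Call a connected set $D$ \emph{enclosed} if
$G-D$ contains a model of a (possibly empty) subtree of $F$ such that every
vertex of $N(D)$ lies in a branch set, and no two lie in the same one. We prove
the following by induction on $|D|$.
\begin{quote}
If $D$ is enclosed, then $G[D\cup N(D)]$ has a tree decomposition with bags of
size at most $n+m-1$, one of which contains $N(D)$.
\end{quote}
The components of $G$ are enclosed, so this gives $\tw(G)\leq n+m-2$, a
contradiction.

Let $D$ be enclosed and put $Z=N(D)$. We may assume that each branch set
contains exactly one vertex of $Z$. Indeed, if $Z=\emptyset$ we take the empty
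model. Otherwise we repeatedly merge a branch set that misses $Z$ with a
neighboring one, as permitted by~\eqref{e:spider}.

It suffices to find a nonempty $S\subseteq D$ with $|Z\cup S|\leq n+m-1$ such
that the vertex set $D'$ of each component of $G[D\setminus S]$ is enclosed.
For then $N(D')\subseteq Z\cup S$, and we can attach the decomposition given by
induction for each $D'$, at its bag containing $N(D')$, to a new bag
$Z\cup S$.

\smallskip\noindent\emph{Case 1: $|Z|<n$.}
The subtree is not all of $F$, so it can be extended within $F$ by a new leaf,
adjacent to some vertex $u$. The branch set of $u$ contains a vertex of $Z$,
which has a neighbor $v\in D$. (If the subtree is empty, take any $v\in D$.)
Put $S=\{v\}$. The model extended by the branch set $\{v\}$ shows that every
$D'$ is enclosed.

\smallskip\noindent\emph{Case 2: $|Z|=n$.}
We have a model of $F$, and we identify each vertex of $F$ with the vertex of
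$Z$ in its branch set. Apply Proposition~\ref{p:menger} to $G[D\cup X\cup Y]$
with the edges inside $X\cup Y$ removed, obtaining $\mathcal P$ and $K$. The
interior of each path of $\mathcal P$ is a nonempty subset of $D$.

Suppose that $|\mathcal P|=m$. Since $D$ is connected, the $m$ interiors extend
to a partition of $D$ into $m$ connected sets. Contracting these sets gives a
connected graph on $m$ vertices, and a spanning tree $T$ of it is matched into
$X$ and into $Y$. Together with the model of $F$, this is the excluded minor.

Hence $|K|<m$. Put $S=K\cap D$, so that $|Z\cup S|\leq n+m-1$. No connected
subset of $D\setminus S$ has neighbors in both $X\setminus K$ and
$Y\setminus K$, since $K$ meets every $X$--$Y$ path. The set $D$ does have
neighbors in both, so $S\neq\emptyset$.

Now fix $D'$. By symmetry, assume it has no neighbor in $Y\setminus K$. For
each $v\in S$, let $y$ be the end in $Y$ of the path of $\mathcal P$ through
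$v$, and add the subpath from $y$ to $v$ to the branch set of $y$. As $v$ is
the only vertex of $K$ on this path, we have $y\notin K$, and so
$y\notin N(D')$. The interior of the subpath, if nonempty, is a connected
subset of $D\setminus S$ adjacent to $y$. It therefore lies in a component of
$G[D\setminus S]$ other than $D'$. Thus the enlarged branch set avoids $D'$ and
meets $N(D')$ at most in $v$. The new model covers $Z\cup S\supseteq N(D')$, so
$D'$ is enclosed.
\end{proof}

Taking for $F$ a path on $2m$ vertices, and for $X$ and $Y$ its two halves,
gives the following.

\begin{corollary}\label{c:path}
Let $m\geq1$. Every graph of treewidth at least $3m-1$ has a minor consisting
of disjoint paths $P=p_1\dots p_m$ and $Q=q_1\dots q_m$, the edge $p_1q_1$, and
a disjoint tree $T$ on vertices $t_1,\dots,t_m$, where each $t_i$ is adjacent
to $p_i$ and to $q_{\pi(i)}$ for some permutation $\pi$.
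\end{corollary}

The second lemma serves for both the double wheel and the yurt graph.

\begin{lemma}\label{l:fan}
Let $s\geq1$. Consider a graph with three disjoint subgraphs $A$, $B$, and $T$,
where $B$ is a path and $T$ is a tree on more than $(s-1)^2$ vertices that is
matched into $A$ and into $B$. By contracting edges outside $A$ we can obtain,
disjoint from $A$, a path $R$ on $s$ vertices that is matched into $A$, and a
further vertex $o$ adjacent to all of $R$.
\end{lemma}

\begin{proof}
If $T$ contains a path on $s$ vertices, call it $R$ and contract $B$ to $o$.

Otherwise $s\geq3$. The paths from a fixed vertex of $T$ to the leaves cover
$T$ and have at most $s-1$ vertices each, so $T$ has at least $s$ leaves.
Contract the non-leaf vertices of $T$ to $o$. Choose $s$ leaves and contract
each of them with its partner in $B$. Then contract $B$ to a path $R$ in which
each vertex contains exactly one chosen leaf. The chosen leaves supply the
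edges from $R$ to $o$ and the partners of $R$ in $A$.
\end{proof}

\section{Excluding a wheel: a linear bound}\label{s:wheel}

\begin{definition}[wheel]
For $k\geq3$, the \emph{wheel of order $k$} consists of a cycle of length $k$
and one more vertex adjacent to the whole cycle.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:wheel}]
Apply Corollary~\ref{c:path} with $m=k$. Let $C$ be the cycle formed by $P$,
the edges $p_1t_1$ and $p_kt_k$, and the path of $T$ between $t_1$ and $t_k$.
Contract $t_ip_i$ whenever $t_i\notin V(C)$. Now $t_1,\dots,t_k$ are distinct
vertices of $C$, each with a neighbor in $Q$. Contracting $Q$ to a vertex, and
$C$ to a cycle on these $k$ vertices, gives the wheel.
\end{proof}

\section{Excluding a double wheel: a quadratic bound}\label{s:dwheel}

\begin{definition}[double wheel]
For $k\geq3$, the \emph{double wheel of order $k$} consists of a cycle of
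length $k$ and two more vertices, each adjacent to the whole cycle.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:dwheel}]
Let $\ell=8k^2+1$ and $m=3\ell$. Let $F$ be the spider with one long leg
$x_1\dots x_m$, numbered from the center outwards, and three short legs of
$\ell$ vertices each. Let $X$ be the vertex set of the long leg and $Y$ that of
the three short legs. Since $|V(F)|+m-1=9\ell=72k^2+9$, Lemma~\ref{l:main}
gives a tree $T$ matched into $X$ and into $Y$. Write $t_i$ for the vertex of
$T$ whose partner is $x_i$.

We first close the long leg into a cycle. Some short leg $B$ contains no
partner of $t_{m-1}$ or $t_m$. Let $U\subseteq\{t_1,\dots,t_{m-2}\}$ be the set
of the $\ell$ vertices of $T$ with a partner in $B$. Delete an edge of the path
of $T$ between $t_{m-1}$ and $t_m$. One of the two resulting trees, say $T'$,
contains more than $4k^2$ vertices of $U$. Let $t$ be the one of $t_{m-1},t_m$
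outside $T'$. Then $t$ and the path of $F$ between its two partners form a
cycle $A$. This cycle contains $x_1,\dots,x_{m-1}$ and avoids both $B$ and
$T'$.

Contract edges of $T'$ until each of its vertices contains exactly one vertex
of $U$. The resulting tree is matched into $A$ and into $B$. By
Lemma~\ref{l:fan} with $s=2k+1$, we obtain a path $R$ on $2k+1$ vertices
matched into $A$, and a vertex $o$ adjacent to all of $R$.

The partners of the two ends of $R$ split $A$ into two arcs. The interior of
one arc contains at least $k$ of the other $2k-1$ partners; contract this
interior to a vertex $o'$. The other arc closes $R$ into a cycle that avoids
$o$ and $o'$ and has $k$ vertices adjacent to both. Contracting this cycle onto
those $k$ vertices gives the double wheel.
\end{proof}

\section{Excluding a graph of pathwidth at most 2: a quadratic bound}
\label{s:pw}

\begin{definition}[the graph $L_r$]
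For $r\geq1$, the graph $L_r$ consists of two disjoint paths $x_1\dots x_r$ and
$z_1\dots z_r$, the edge $x_1z_1$, and new vertices $y_1,\dots,y_r$, where
$y_i$ is adjacent to $x_i$ and $z_i$.
\end{definition}

\subsection{Embedding into \texorpdfstring{$L_r$}{Lr}}

\begin{lemma}\label{l:pw}
Every graph $H$ on $k\geq3$ vertices with $\pw(H)\leq2$ is a minor of
$L_{k-2}$.
\end{lemma}

\begin{proof}
Take a path decomposition with bags of size at most $3$, and number the
vertices $v_1,\dots,v_k$ in order of first appearance. Let $A_i$ be the set of
vertices among $v_1,\dots,v_i$ with a neighbor among $v_{i+1},\dots,v_k$. For
$i<k$, the first bag containing $v_{i+1}$ also contains $A_i$, so
$|A_i|\leq2$. Also $A_k=\emptyset$.

For $i=3,\dots,k$ and $r=i-2$, we construct a model of $H[\{v_1,\dots,v_i\}]$
that covers $L_r$, such that the branch set of each vertex of $A_i$ contains
$x_r$ or $z_r$. For $i=3$ this is possible because $L_1$ is a triangle.

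To pass from $i$ to $i+1$, add $x_{r+1}$ to the branch set containing $x_r$,
add $z_{r+1}$ to the one containing $z_r$, and give $v_{i+1}$ the branch set
$\{y_{r+1}\}$. All earlier neighbors of $v_{i+1}$ are in $A_i$, so this is a
model. Since $A_{i+1}\subseteq A_i\cup\{v_{i+1}\}$, we are done unless
$v_{i+1}\in A_{i+1}$. In that case $A_{i+1}$ has at most one other vertex, and
by symmetry we may assume that its branch set contains $z_{r+1}$. Move
$x_{r+1}$ to the branch set of $v_{i+1}$. The set that loses $x_{r+1}$ stays
connected, and stays adjacent to that of $v_{i+1}$ through the edge
$x_rx_{r+1}$.
\end{proof}

\subsection{Finding \texorpdfstring{$L_r$}{Lr}}

\begin{proof}[Proof of Theorem~\ref{t:pw}]
By Lemma~\ref{l:pw}, it is enough to find $L_{k-2}$ as a minor. Apply
Corollary~\ref{c:path} with $m=(k-2)(k-3)+1$, and call the paths
$p_it_iq_{\pi(i)}$ \emph{rungs}. By Proposition~\ref{p:es}, the permutation
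$\pi$ increases on some $k-2$ indices or decreases on some $k-1$ indices.

In the first case, $P$, $Q$, the edge $p_1q_1$, and these $k-2$ rungs contract
to $L_{k-2}$. In the second case, read $Q$ backwards and contract the first of
the $k-1$ rungs to an edge. This edge takes the place of $p_1q_1$, and the
other $k-2$ rungs again give $L_{k-2}$.
\end{proof}

\section{Excluding a yurt graph: a quartic bound}\label{s:yurt}

\begin{definition}[yurt graph]
For $k\geq1$, the \emph{yurt graph of order $k$} consists of two disjoint paths
$x_1\dots x_k$ and $y_1\dots y_k$, the edges $x_iy_i$ for $1\leq i\leq k$, and
one more vertex adjacent to every $y_i$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:yurt}]
Apply Corollary~\ref{c:path} with $m=(k-1)^4+1$, and then Lemma~\ref{l:fan}
with $A=P$, $B=Q$, and $s=(k-1)^2+1$. We obtain a path $R$ on $s$ vertices
matched into $P$, and a vertex $o$ adjacent to all of $R$. By
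Proposition~\ref{p:es}, some $k$ vertices of $R$ have partners that appear
along $P$ in the same order or in the reverse order. Contracting $R$ onto these
vertices and $P$ onto their partners gives, with $o$, the yurt graph.
\end{proof}

\section{Discussion and open problems}

Our aim has been simplicity, and not every bound above is the best available.
For wheels, the longer arguments of~\cite{GHOR,LY} give smaller leading
constants. The yurt graph of order $k$ is a minor of a square grid of side
$O(\sqrt{k})$, so the sixth-power grid theorem announced in~\cite{Haj} gives
the bound $k^3(\log k)^{O(1)}$ for it, by much heavier methods.

Raymond and Thilikos~\cite{RT} conjectured that the true order of growth is $k$
for double wheels, and $k\log k$ for graphs of pathwidth at most $2$ and for
yurt graphs. We do not settle these conjectures. In the proof above, the double
wheel loses more than a constant factor only in Lemma~\ref{l:fan}. Does
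treewidth $O(s)$ already force a minor in which a path on $s$ vertices is
matched into a cycle and is complete to a further vertex? By the last paragraph
of Section~\ref{s:dwheel}, a positive answer would give the conjectured linear
bound for double wheels.

\end{document}
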